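# On the Complexity of Iteration in Dynamic Epistemic Logic

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The iteration operator of Dynamic Epistemic Logic (DEL) expresses what agents can achieve by repeated communication. It is known to make model checking undecidable once preconditions have modal depth one. We prove that with Boolean preconditions it costs nothing, even when it is freely nested with common knowledge. Model checking is PSPACE-complete. Satisfiability is NEXPTIME-complete without common knowledge and in 2EXPTIME with it. A single modal announcement, or a private change of a single fact, makes model checking undecidable. Finally, although every formula stabilizes under iteration within an explicit bound, it is undecidable whether the model itself stabilizes up to bisimilarity. Hence no algorithm recognizes the instances for which van Benthem's Finite Evolution Conjecture holds, even with one agent and Boolean preconditions.

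## 1. INTRODUCTION

Many questions about communicating agents involve an unbounded number of events. A planner asks whether some sequence of messages achieves a goal. A protocol designer asks whether a fact will ever become common knowledge, as in the coordinated attack problem [Fagin et al., 1995]. Dynamic Epistemic Logic (DEL) expresses such questions with two operators, iteration and common knowledge [Baltag and Moss, 2004].

Without these operators, model checking is PSPACE-complete and satisfiability is NEXPTIME-complete [Aucher and Schwarzentruber, 2013]. That paper left open the complexity of satisfiability with common knowledge, and even the decidability of model checking with iteration.

The two operators have since been studied separately. With common knowledge alone, model checking stays in PSPACE and satisfiability is 2EXPTIME-complete [Charrier and Schwarzentruber, 2018]. With iteration alone, model checking is undecidable, already for preconditions of modal depth one [Achilleos, 2026]. This leaves Boolean preconditions, which describe public and private observations of facts. For them, plan existence is PSPACE-complete [Charrier et al., 2016]. However, that result concerns one iteration followed by a goal without common knowledge, so it does not cover the protocol designer's question.

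We treat the whole language over Boolean preconditions, with programs, belief and common belief nested arbitrarily and with no assumption on accessibility relations. Our results are the following.

1. **Iteration is free.** Model checking is PSPACE-complete. Satisfiability is NEXPTIME-complete without common belief and in 2EXPTIME with it. These are the bounds known without iteration.

2. **Little can be added.** Model checking becomes undecidable with one modal public announcement, executed once, or with private changes of one fact. It remains decidable with public changes of facts.

3. **Finite evolution is undecidable.** Van Benthem conjectured that repeating a finite event model on a finite model produces finitely many models up to bisimilarity. Sadzik [2006] refuted this. We prove that the instances for which it holds form a $\Sigma^0_1$-complete set, even with one agent and Boolean preconditions.

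The third result contrasts with the first. One can decide any given formula about all future stages of an iteration, but one cannot decide whether a stage will ever repeat. In particular, one cannot decide whether a planner that explores models up to bisimilarity will exhaust its search space.

Section 2 recalls the framework. Sections 3, 4 and 5 treat model checking, satisfiability and finite evolution. We discuss related work in Section 6 and conclude in Section 7.

## 2. DYNAMIC EPISTEMIC LOGIC

### 2.1 Epistemic model

We fix a countable set $ATM$ of atoms and a finite non-empty set $AGT$ of agents.

DEFINITION 1 (EPISTEMIC MODEL). An *epistemic model* $\mathcal M=(W,R,V)$ consists of a non-empty set $W$ of worlds, a relation $R_a$ on $W$ for each agent $a$, and a valuation $V:ATM\to 2^W$. It is *pointed* when a world is distinguished.

Bisimilarity of pointed models is defined as usual.

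### 2.2 Event model

DEFINITION 2 (EVENT MODEL). An *event model* $\mathcal E=(E,R',Pre)$ consists of a finite non-empty set $E$ of events, a relation $R'_a$ on $E$ for each agent $a$, and a formula $Pre(e)$ for each event $e$. It is *Boolean* if every $Pre(e)$ is propositional. An event is *executable* at the worlds that satisfy its precondition.

The public announcement $\psi!$ has one event, with precondition $\psi$ and a loop for every agent.

### 2.3 Product update

DEFINITION 3 (PRODUCT UPDATE). The worlds of $\mathcal M\otimes\mathcal E$ are the pairs $(w,e)$ such that $e$ is executable at $w$. Agent $a$ relates $(w,e)$ to $(v,f)$ iff $wR_av$ and $eR'_af$. The atoms true at $(w,e)$ are those true at $w$.

We write $\mathcal M\otimes\mathcal E^n$ for the result of $n$ successive updates by $\mathcal E$. Product update preserves bisimilarity.

### 2.4 Languages

DEFINITION 4 (LANGUAGE). The formulas and programs of $\mathcal L^*$ are given by

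$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid B_a\varphi\mid C_G\varphi\mid[\pi]\varphi$$
$$\pi::=(\mathcal E,e)\mid\varphi?\mid\pi\cup\pi\mid\pi;\pi\mid\pi^*$$

where $G\subseteq AGT$ and $\mathcal E$ is a Boolean event model. We write $\langle\pi\rangle$ for $\neg[\pi]\neg$.

The size of a formula includes the sizes of its event models. Its *depth* $d(\varphi)$ is the nesting depth of the operators $B_a$ and $C_G$. In particular, $d([\pi]\varphi)$ is the largest depth among $\varphi$ and the tests of $\pi$.

DEFINITION 5 (TRUTH CONDITIONS). The formula $B_a\varphi$ holds at $w$ iff $\varphi$ holds at all $R_a$-successors of $w$. The formula $C_G\varphi$ holds at $w$ iff $\varphi$ holds at the end of every non-empty path from $w$ along relations of agents in $G$.

Programs denote relations between pointed models. The program $(\mathcal E,e)$ relates $(\mathcal M,w)$ to $(\mathcal M\otimes\mathcal E,(w,e))$ if $e$ is executable at $w$. The test $\psi?$ relates $(\mathcal M,w)$ to itself if $\psi$ holds there. The operations $\cup$, $;$ and $^*$ are union, composition and reflexive transitive closure. Finally, $[\pi]\varphi$ holds iff $\varphi$ holds in every pointed model to which $\pi$ leads.

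EXAMPLE 1. *Agent 1 knows whether $p$, agent 2 does not, and $p$ is true. A message stating $p$ is delivered (event $e$, precondition $p$) or not (event $f$, precondition $\top$), and only agent 2 sees which. Then $\langle(\mathcal E,e)^*\rangle B_2p$ is true and $\langle(\mathcal E,e)^*\rangle C_{\{1,2\}}p$ is false.*

More generally, $\langle(\pi_1\cup\dots\cup\pi_k)^*\rangle\varphi$ says that some plan achieves $\varphi$. With tests one can also write loops such as "repeat $\pi$ until $\varphi$ is common belief".

## 3. MODEL CHECKING PROBLEM

The *model checking problem* is the following.

**Input**: a finite pointed epistemic model $(\mathcal M,w)$ and a formula $\varphi\in\mathcal L^*$;

**Output**: yes iff $\mathcal M,w\models\varphi$.

### 3.1 Upper bound

Fix $\varphi$ and let $\mathcal E=(E,R',Pre)$ be the disjoint union of its event models, adding one if there is none. We may use $\mathcal E$ in place of each of them, since the original updates are generated submodels of the new ones. Put
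$$m=|E|,\qquad d=d(\varphi),\qquad T=m^d.$$

Let $E_w$ be the set of events executable at $w$. Preconditions are Boolean and updates do not change atoms. Hence the worlds of $\mathcal M\otimes\mathcal E^n$ are the pairs $(w,\sigma)$ with $\sigma\in(E_w)^n$. Agent $a$ relates $(w,\sigma)$ to $(v,\tau)$ iff $wR_av$ and $\sigma_iR'_a\tau_i$ for all $i$.

Let $\#\sigma\in\mathbb N^E$ count the occurrences of each event in $\sigma$. For vectors or matrices, $x\equiv_k y$ means that corresponding entries are equal or both at least $k$. This equivalence is compatible with addition.

Common belief follows paths of unbounded length, but the effect of a path on the events has a finite summary. For a path $\omega=w_0a_1w_1\dots a_jw_j$ of $\mathcal M$ with $j\ge1$, let $\rho(\omega)$ be the set of pairs $(e_0,e_j)$ for which there is a chain
$$e_0\,R'_{a_1}\,e_1\cdots R'_{a_j}\,e_j\qquad\text{with }e_i\in E_{w_i}\text{ for }1\le i\le j.$$
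A *transport from $x$ to $y$ along* $\rho\subseteq E\times E$ is a matrix in $\mathbb N^{E\times E}$ that is zero outside $\rho$ and has row sums $x$ and column sums $y$.

LEMMA 1. *Let $\omega$ be a path from $w$ to $v$. Some path above $\omega$ leads from $(w,\sigma)$ to a world $(v,\tau)$ with $\#\tau=y$ iff there is a transport from $\#\sigma$ to $y$ along $\rho(\omega)$.*

PROOF. Once $\omega$ is fixed, the coordinates move independently. So $(v,\tau)$ can be reached iff $(\sigma_i,\tau_i)\in\rho(\omega)$ for all $i$. Such a $\tau$ gives the transport whose entry $(e,f)$ counts the indices $i$ with $(\sigma_i,\tau_i)=(e,f)$. Conversely, a transport tells us how to distribute the occurrences of each event $e$ among the events $f$. □

LEMMA 2 (CUT-OFF). *Let $\psi$ be a formula over $\mathcal E$. If $(w,\sigma)$ and $(w,\sigma')$ are worlds with $\#\sigma\equiv_{m^{d(\psi)}}\#\sigma'$, then they agree on $\psi$.*

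PROOF. We use induction on $\psi$. The Boolean cases are immediate.

Let $\psi=[\pi]\chi$. An execution of $\pi$ from $(w,\sigma)$ is a finite word of events and tests. Run the same word from $(w,\sigma')$. Executability of events depends only on $w$, and the counts remain equivalent. By induction the tests have the same outcomes, and $\chi$ has the same value at the end.

Let $\psi=C_G\chi$ and $k=m^{d(\chi)}$, so that $\#\sigma\equiv_{mk}\#\sigma'$. Suppose that a $G$-path above $\omega$ leads from $(w,\sigma)$ to a world $(v,\tau)$ refuting $\chi$. Let $N$ be a transport from $\#\sigma$ to $\#\tau$ along $\rho(\omega)$. We build a matrix $N'\equiv_kN$ with row sums $\#\sigma'$, one row at a time.

- If the two row sums are equal, we copy the row.
- Otherwise both are at least $mk$, so some entry of the row is at least $k$. We cut all entries down to at most $k$, which leaves a sum of at most $mk$. We then add the missing amount to that entry.

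Since $k\geq1$, the matrices $N$ and $N'$ have the same zero entries. Their column sums are $\equiv_k$-equivalent. By Lemma 1, a path above $\omega$ leads from $(w,\sigma')$ to some $(v,\tau')$ with $\#\tau'\equiv_k\#\tau$. This world refutes $\chi$ by induction. The converse is symmetric, and $B_a\chi$ is the case of one-step paths. □

We may therefore replace a sequence of events by its count vector, truncated at $T$. We write $\bar y$ for the truncation of $y$.

COROLLARY 1. *If $\varphi=[\pi^*]\chi$, then $\varphi$ is equivalent to $[(\pi\cup\top?)^{mT}]\chi$, where the exponent denotes repeated composition. Hence iteration can be eliminated from every formula of $\mathcal L^*$.*

PROOF. Along an execution of $\pi^*$ the truncated vector never decreases, so at most $mT$ rounds of $\pi$ change it. Delete the other rounds. By Lemma 2, what remains is an execution, and $\chi$ has the same value at its end. □

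THEOREM 1. *The model checking problem of $\mathcal L^*$ is in PSPACE.*

PROOF. We define a procedure $\mathrm{Check}(w,x,\psi)$, where $x\in\{0,\dots,T\}^E$ has its support in $E_w$. It returns the value of the subformula $\psi$ at the worlds $(w,\sigma)$ with $\#\sigma=x$. The initial call has $x=0$. The Boolean cases are the usual ones.

*Case $C_G\chi$.* Consider the graph on pairs $(u,\rho)$ with $u\in W$ and $\rho\subseteq E\times E$. Whenever $a\in G$ and $uR_au'$, it has an edge
$$(u,\rho)\longrightarrow\big(u',\,(\rho;R'_a)\cap(E\times E_{u'})\big),\tag{1}$$
where $;$ is composition of relations. The nodes reachable from $(w,\mathrm{id})$ in at least one step are exactly the pairs $(v,\rho(\omega))$ for non-empty $G$-paths $\omega$ from $w$ to $v$. For each such node $(v,\rho)$, and each transport along $\rho$ from $x$ to some $y$, we check $\mathrm{Check}(v,\bar y,\chi)$. The case $B_a\chi$ uses one step only.

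*Case $[\pi]\chi$.* Take an automaton of linear size for the regular expression $\pi$. Let $H_\pi$ be the graph whose nodes pair a state of the automaton with a truncated vector $z$. A transition labelled by an event $e$ is enabled if $e\in E_w$. It adds $e$ to $z$ and truncates. A transition labelled $\theta?$ is enabled if $\mathrm{Check}(w,z,\theta)$ holds, and it leaves $z$ unchanged. We check $\mathrm{Check}(w,y,\chi)$ for every $y$ reachable with a final state from the initial state and $x$.

Correctness follows from Lemmas 1 and 2. Nodes and transports have polynomial size, since $T$ has $O(1+d\log m)$ bits. By Savitch's theorem, reachability in both graphs takes polynomial space, in addition to the space of one recursive call. The recursion depth is at most the size of $\varphi$. □

Events may also carry *postconditions*, which assign to finitely many atoms the values of propositional formulas [van Benthem et al., 2006]. We call postconditions *public* if, within each event model, all events have the same ones.

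PROPOSITION 1. *Model checking remains decidable with public postconditions.*

PROOF. Let $P$ be the set of atoms in $\varphi$ and let $\Theta$ be the finite set of maps $W\to2^P$. After a sequence of updates, the valuation at $(w,\sigma)$ is $\theta(w)$, where $\theta\in\Theta$ depends only on the sequence of event models. So $\theta$ is constant along accessibility relations.

Record each event as a pair $(e,\theta)$, where $\theta$ is the map current when $e$ occurs. Declare it executable at $w$ iff $\theta(w)$ satisfies $Pre(e)$, and let $a$ relate it to $(f,\theta)$ iff $eR'_af$. Executability again depends only on $w$. The proofs of Lemmas 1 and 2 now apply with $E\times\Theta$ in place of $E$, to worlds with the same current map. The procedure Check takes that map as an extra argument. □

### 3.2 Lower bounds

Model checking is PSPACE-hard without iteration or common belief, even if all preconditions are $\top$ [Aucher and Schwarzentruber, 2013, Theorem 2 and Remark 1].

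COROLLARY 2. *The model checking problem of $\mathcal L^*$ is PSPACE-complete.*

We now show that two small extensions are undecidable. From here on, all our lower bounds use one agent. We write $\Box$ for belief, $\Diamond$ for its dual and $C$ for common belief.

DEFINITION 6 (TOKEN SYSTEM). A *token system* is a finite set $Q$ of states with a relation $\to_\alpha$ for each letter $\alpha$ of a finite alphabet. A tuple of states makes an $\alpha$-move when all its components do so. A *control model* is an epistemic model in which each world carries one letter, viewed as an atom. The Boolean event model $\mathcal E_Q$ has events $(q,\alpha)$ with precondition $\alpha$, and it relates $(q,\alpha)$ to $(q',\beta)$ iff $q\to_\beta q'$.

For a control model $\mathcal M$, a world of $\mathcal M\otimes\mathcal E_Q^n$ is a world of $\mathcal M$ together with an $n$-tuple of states. A step follows an edge of $\mathcal M$ and moves the tuple by the letter of the new world.

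Our token systems contain four *terminal* states, the subsets $X\subseteq\{1,2\}$. Their only moves are $X\to_{no_i}\emptyset$ for $i\notin X$, and no other state has a $no_i$-move. Thus two non-empty tuples of terminal states are bisimilar iff they have the same union.

A *counter machine* has instructions of three kinds:

- $inc(i,\ell')$ increments $c_i$ and goes to $\ell'$;
- $test(i,\ell',\ell'')$ goes to $\ell'$ if $c_i=0$, and otherwise decrements $c_i$ and goes to $\ell''$;
- $halt$ stops.

It starts at a non-halting instruction $\ell_0$ with empty counters. Halting is $\Sigma^0_1$-complete with two counters [Minsky, 1967].

THEOREM 2. *Model checking formulas of the form $\langle(\mathcal E,e)^*\rangle\langle\psi!\rangle\neg C\neg halt$, with $\mathcal E$ Boolean, is undecidable in each of the following cases:*

1. *$\psi$ is an epistemic formula of depth two;*
2. *$\psi$ is propositional, and some events of $\mathcal E$ set one fixed atom to true.*

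PROOF. Fix a two-counter machine. The non-terminal states are $r$ (reserve), $c_1$, $c_2$ and $t$ (transit). In the first four letters below, non-terminal states that are not mentioned stay where they are.

- $idle$ does nothing.
- $take_p$ lets $p$ stay or move to $t$.
- $put_p$ moves $t$ to $p$.
- $zero_i$ has no move from $c_i$.
- $check$ moves $t$ to $\{1\}$ or $\{2\}$, and the other non-terminal states to $\emptyset$.

The control model has an $idle$-world for each instruction, and the atom $halt$ holds at halting instructions. An increment at $\ell$ gives a path $\ell,\,take_r,\,put_{c_i},\,\ell'$ through fresh worlds carrying these letters. A test gives the paths $\ell,\,zero_i,\,\ell'$ and $\ell,\,take_{c_i},\,put_r,\,\ell''$. Every $take$-world also leads to a $check$-world, whose only successors are two dead ends carrying $no_1$ and $no_2$.

We evaluate at $\ell_0$, with $\mathcal E=\mathcal E_Q$ and $e=(r,idle)$. Suppose that we delete exactly those $take$-worlds of $\mathcal M\otimes\mathcal E^n$ in which the number of tokens in $t$ is not one. The remaining paths to $halt$ are the halting computations whose counters never sum to more than $n$. So $halt$ is reachable for some $n$ iff the machine halts.

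It remains to perform this deletion. Let $take$ be the disjunction of the letters $take_p$. In case 1 we announce
$$take\to\Big(\Diamond\big(check\wedge\neg(\Diamond no_1\wedge\Diamond no_2)\big)\wedge\Box\big(check\to\Diamond no_1\vee\Diamond no_2\big)\Big).$$
The first conjunct says that $t$ holds at least one token, and the second that it holds at most one.

In case 2, let $z$ be a fresh atom, initially false everywhere. Each event $(t,take_p)$ receives the additional precondition $\neg z$ and sets $z$ to true. A $take$-world then has at most one token in $t$, and $z$ says that it has one. We announce $take\to z$. □

## 4. SATISFIABILITY PROBLEM

The *satisfiability problem* is the following.

**Input**: a formula $\varphi\in\mathcal L^*$;

**Output**: yes iff $\varphi$ holds in some pointed epistemic model.

### 4.1 Upper bound

Lemmas 1 and 2 do not require $\mathcal M$ to be finite, and $T$ does not depend on $\mathcal M$. We can therefore turn Check into a translation. We use the fact that satisfiability of PDL is in EXPTIME even when programs are given as finite automata over atomic programs and tests [Pratt, 1981; Harel and Sherman, 1985].

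THEOREM 3. *The satisfiability problem of $\mathcal L^*$ is in 2EXPTIME. For formulas without common belief it is in NEXPTIME.*

PROOF. Let $Pre(x)$ be the conjunction of the preconditions of the events in the support of $x$. For each subformula $\psi$ and truncated vector $x$, we define a formula $\psi^x$. At any world $w$ satisfying $Pre(x)$, it holds iff $\psi$ holds at the worlds $(w,\sigma)$ with $\#\sigma=x$.

Put $p^x=p$, and let the translation commute with the Boolean connectives. Put
$$(B_a\chi)^x=B_a\bigwedge_y\big(Pre(y)\to\chi^{\bar y}\big),$$
where $y$ ranges over the targets of transports from $x$ along $R'_a$.

For $[\pi]\chi$, guard each edge of $H_\pi$ by the formula that enables it, either $Pre(e)$ or $\theta^z$. A Boolean circuit of size polynomial in $H_\pi$ computes from these guards whether $y$ is reachable from $x$ with a final state. Call it $Reach_{x,y}$ and put
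$$([\pi]\chi)^x=\bigwedge_y\big(Reach_{x,y}\to\chi^y\big).$$

For $C_G\chi$, we use an automaton that follows rule (1). Its states are the relations on $E$, together with an initial copy of the identity that has no incoming transition. For $a\in G$ and $X\subseteq E$, it goes from $\rho$ to $(\rho;R'_a)\cap(E\times X)$ by taking an $a$-step and then testing that $X$ is exactly the set of executable events. Let $A_\rho$ be this automaton with final state $\rho$, and put
$$(C_G\chi)^x=\bigwedge_\rho\,[A_\rho]\bigwedge_y\chi^{\bar y},$$
where $y$ ranges over the targets of transports from $x$ along $\rho$.

Correctness follows by induction from Lemmas 1 and 2. In particular, $\varphi$ is equivalent to $\varphi^0$. There are exponentially many truncated vectors, transports and relations. So $\varphi^0$ can be built in exponential time as a circuit with shared subformulas, of some exponential size $s$.

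Name each gate by a fresh atom, and assert the defining equivalences at all reachable worlds. This gives an equisatisfiable PDL formula with automata, of size polynomial in $s$. The 2EXPTIME bound follows.

Without common belief, $\varphi^0$ is a basic modal formula of depth at most $d$ with at most $s$ distinct subformulas. If it has a model, unravel that model to depth $d$ and keep one witness for each false belief subformula at each node. The result is a model with at most $(s+1)^{d+1}$ worlds. It can be guessed and checked in exponential time. □

### 4.2 Lower bound

Satisfiability is NEXPTIME-hard without iteration or common belief, by a reduction whose preconditions are literals or $\top$ [Aucher and Schwarzentruber, 2013, Theorem 5].

COROLLARY 3. *Satisfiability of $\mathcal L^*$ without common belief is NEXPTIME-complete.*

## 5. FINITE EVOLUTION PROBLEM

Let $e$ be an event of a Boolean event model $\mathcal E$, executable at $w$. The *$n$-th stage* is the pointed model $(\mathcal M\otimes\mathcal E^n,(w,e,\dots,e))$. The *finite evolution problem* is the following.

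**Input**: a finite pointed model $(\mathcal M,w)$ and such a pair $(\mathcal E,e)$;

**Output**: yes iff there are finitely many stages up to bisimilarity.

By Lemma 2, every formula has a constant truth value from some computable stage on. The question is whether one stage works for all formulas.

### 5.1 Upper bound

If two different stages are bisimilar, the sequence is eventually periodic, because updates preserve bisimilarity. So the evolution is finite iff two different stages are bisimilar. Bisimilarity of finite models is decidable, and hence the problem is in $\Sigma^0_1$.

### 5.2 Lower bound

THEOREM 4. *The finite evolution problem is $\Sigma^0_1$-complete, even with one agent and preconditions that are atoms.*

Simulating a machine as in Theorem 2 is not enough. A system that moves tokens one at a time can use the same moves to count them, and then its stages differ whether or not the machine halts.

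We therefore allow every move to be *forged*. A forged move places the tokens arbitrarily, which defeats counting, but it leaves a mark. The mark is not an atom. It can be detected only by running the machine until it exhausts the tokens. If the machine halts, the mark is invisible once there are enough tokens. If it does not halt, every mark can be detected and counting works.

Fix a two-counter machine, and insert before each instruction an increment of a third counter $c_3$, which is never tested. Call the result $\mathfrak M$.

#### 5.2.1 The construction

**Markings.** There are six *live* places $r,c_1,c_2,c_3,t,h$ and two *dead* places $s,g$. A *marking* $x$ distributes $|x|\ge1$ tokens among the places. Let $live(x)$ be the number of tokens on live places, and put $crit(x)=x(t)+x(s)$. We write $n\cdot r$ for the marking with $n$ tokens, all on $r$.

Each *ordinary letter* has *legal moves*, in which all tokens move at once. Dead tokens always go to $g$. Live tokens move as follows.

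- Every map from live places to live places or $g$ is a letter, and tokens follow the map. We write $id$ for the identity, and $[p\mapsto p']$ for the map that changes only $p$. Maps that change several places are written similarly.
- On $split$, a token on $t$ stays or moves to $h$. The others stay.
- On $empty$, a token on $t$ has no move. The others stay.
- On $start$, every live token moves to $r$ or to $s$.

Legal moves never increase $live(x)$.

**Probes.** A *probe* expects certain letters and has a set of successors for each of them. The probe $doubt$ expects no letter. The others are listed below, where $p,p'$ range over $r,c_1,c_2,c_3$.

| Probe | Expected letter | Successors |
|---|---|---|
| $mark$ | $start$ | $doubt,\ \ell_0$ |
| $\ell:inc(i,\ell')$ | $[r\mapsto t]$ | $pick(r,c_i,\ell')$ |
| $\ell:test(i,\ell',\ell'')$ | $id$ | $zero(i,\ell'),\ pos(i,\ell'')$ |
| $\ell:halt$ | all live places $\mapsto r$ | $\ell_0$ |
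| $zero(i,\ell)$ | $[c_i\mapsto g]$ | $\ell$ |
| $pos(i,\ell)$ | $[c_i\mapsto t]$ | $pick(c_i,r,\ell)$ |
| $pick(p,p',\ell)$ | $empty$ | none |
| $pick(p,p',\ell)$ | $id$ | $doubt,\ put(p',\ell)$ |
| $pick(p,p',\ell)$ | $split$ | $left(p,p',\ell),\ right(p,p',\ell)$ |
| $left(p,p',\ell)$ | $[h\mapsto p]$ | $pick(p,p',\ell)$ |
| $right(p,p',\ell)$ | $[t\mapsto p,\ h\mapsto t]$ | $pick(p,p',\ell)$ |
| $put(p',\ell)$ | $[t\mapsto p']$ | $\ell$ |

The purpose of $pick$ is to move exactly one token from $p$ to $p'$. The contents of $t$ are split repeatedly, and the probe chooses which part to keep, until one token remains.

A set $S'$ of probes *answers* $S$ on $\alpha$ if it contains an $\alpha$-successor of every probe in $S$ that expects $\alpha$. It may contain other probes as well.

**Configurations.** A *configuration* is a pair $(x,S)$ of a marking and a set of probes. For an ordinary letter $\alpha$, we put $(x,S)\to_\alpha(x',S')$ iff $|x|=|x'|$ and one of the following holds:

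- $mark\in S'$, in which case the move is *forged*;
- a legal $\alpha$-move leads from $x$ to $x'$, and $S'$ answers $S$ on $\alpha$.

A configuration has three *observations*:

$$o_1:\ live(x)\ge1\ \text{ or }\ mark\in S,$$
$$o_2:\ crit(x)\ge1,$$
$$o_3:\ crit(x)\ge2\ \text{ or }\ doubt\in S.$$

Let $\approx$ be the largest bisimulation on configurations that preserves the observations.

LEMMA 3. *One can compute an instance of the finite evolution problem, with one agent and atomic preconditions, whose stages $n,n'\ge1$ are bisimilar iff $(n\cdot r,\emptyset)\approx(n'\cdot r,\emptyset)$.*

PROOF. We define a token system. Its non-terminal states are the pairs $(p,S)$ of a place and a set of probes. For an ordinary letter $\alpha$, put $(p,S)\to_\alpha(p',S')$ iff either $mark\in S'$, or a token may legally move from $p$ to $p'$ and $S'$ answers $S$ on $\alpha$.

Map a non-empty tuple of such states to the configuration that counts its places and takes the union of its probe sets. An ordinary move of the tuple gives a move of the configuration. Indeed, either some token receives $mark$, or all tokens move legally and the new union answers the old one. Conversely, a move of the configuration to $(x',S')$ lifts to the tuple by giving every token the set $S'$.

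Two more letters implement the observations.

- On $void$, the state $(p,S)$ moves to the terminal state $\emptyset$ if $p$ is dead and $mark\notin S$. Otherwise it has no move.
- On $check$, it moves to $\{1\}$ or $\{2\}$ if $p\in\{t,s\}$, and to $\emptyset$ otherwise. If $doubt\in S$, it may also move to $\{1,2\}$.

A tuple has a $void$-move iff $o_1$ is false. The unions that it can reach by $check$ are as follows.

| $o_2$ | $o_3$ | Reachable unions |
|---|---|---|
| false | false | $\emptyset$ |
| false | true | $\emptyset,\ \{1,2\}$ |
| true | false | $\{1\},\ \{2\}$ |
| true | true | $\{1\},\ \{2\},\ \{1,2\}$ |

So two tuples have matching moves on these letters iff they have the same observations. It follows that two tuples are bisimilar iff their configurations are related by $\approx$.

Take the control model with one world per letter and the universal relation, pointed at any letter $\alpha$. Take $\mathcal E_Q$, pointed at $((r,\emptyset),\alpha)$. Two worlds of the iterated updates are bisimilar iff they carry the same letter and bisimilar tuples. The claim follows. □

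#### 5.2.2 The machine halts

Suppose that $\mathfrak M$ halts, and let $n_0$ be the largest sum of its counters during the run.

LEMMA 4. *If $live(x)>n_0$, then $(x,S)\approx(x,S\cup\{mark\})$.*

PROOF. We define when a probe is *safe* at a marking $x$.

- $mark$ is safe if $live(x)>n_0$.
- $doubt$ is safe if $crit(x)\ge2$.
- An instruction $\ell$ is safe if $x(t)=x(h)=0$, $live(x)\ge n_0$, and $(\ell,x(c_1),x(c_2),x(c_3))$ occurs in the run of $\mathfrak M$.
- $pick(p,p',\ell)$ is safe if $x(h)=0$, $x(t)\ge1$, and $\ell$ is safe after one token of $t$ is moved to $p'$ and the others to $p$.
- Each remaining probe has one expected letter, one legal move and one successor. It is safe if that successor is safe after that move.

We claim:

> (∗) If $u$ is safe at $x$ and expects $\alpha$, then after every legal $\alpha$-move from $x$ some $\alpha$-successor of $u$ is safe.

For $mark$, consider a legal $start$-move. If it puts at least two tokens on $s$, then $doubt$ is safe. Otherwise $r$ holds at least $n_0$ tokens and the other live places are empty, so $\ell_0$ is safe.

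For an increment, the next counter values sum to at most $n_0\le live(x)$. Hence $x(r)\ge1$, and the successor is safe. For a test, choose $zero$ if $x(c_i)=0$ and $pos$ otherwise. After $halt$, the probe $\ell_0$ is safe.

For $pick$, there is no legal $empty$-move. After $id$, the probe $doubt$ is safe if $x(t)\ge2$, and $put$ is safe if $x(t)=1$. After $split$, the probe $left$ is safe if $t$ is still occupied, and $right$ is safe otherwise. For the remaining probes, (∗) holds by definition.

Now relate $(x,S)$ to $(x,S\cup U)$ whenever all probes in $U$ are safe at $x$. We show that this relation is a bisimulation. The observations agree, by the safety conditions for $mark$ and $doubt$. Every move of $(x,S\cup U)$ is a move of $(x,S)$, and every forged move of $(x,S)$ is a move of $(x,S\cup U)$. In these cases the two sides become equal.

Finally, let $(x,S)\to_\alpha(x',S')$ be a move that is not forged. By (∗), some set $U'$ of probes safe at $x'$ answers $U$ on $\alpha$. Then $(x,S\cup U)\to_\alpha(x',S'\cup U')$ matches it. □

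LEMMA 5. *Let $K=n_0+2$. Then $(n\cdot r,\emptyset)\approx(n'\cdot r,\emptyset)$ for all $n,n'\ge6K+2$.*

PROOF. For markings with at least $6K+2$ tokens, write $x\sim y$ if $x(p)\equiv_Ky(p)$ for all live $p$, and $x(s)\equiv_2y(s)$. We show that the symmetric relation formed by the pairs $((x,S),(y,S))$ with $x\sim y$ is a bisimulation up to $\approx$. It is then contained in $\approx$.

The observations agree. Consider a move $(x,S)\to_\alpha(x',S')$.

*Case 1: the move is forged, or $live(x')>n_0$.* Obtain $y'$ from $x'$ by cutting each live place down to at most $K$ tokens and $s$ to at most two, and adjusting $g$ so that $|y'|=|y|$. This is possible because $|y|\ge6K+2$. Then $x'\sim y'$, and there is a forged move
$$(y,S)\to_\alpha(y',S'\cup\{mark\}).$$
If $mark\in S'$, its target is $(y',S')$. Otherwise $live(y')>n_0$, and the target is $\approx$-equivalent to $(y',S')$ by Lemma 4.

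*Case 2: the move is not forged, and $live(x')\le n_0$.* We construct a legal move from $y$. Dead tokens go to $g$. On a live place $p$ with $x(p)=y(p)$, we copy the given move.

On any other live place, both markings have at least $n_0+2$ tokens. The given move sends at most $n_0$ of them to live places. It sends the rest, at least two, to a dead place determined by $p$ and $\alpha$. From $y$, we send the same numbers to the same live places, and the rest, again at least two, to that dead place.

The resulting marking $y'$ equals $x'$ on live places, and $y'(s)\equiv_2x'(s)$. So $(y,S)\to_\alpha(y',S')$ with $x'\sim y'$. □

#### 5.2.3 The machine does not halt

Suppose that $\mathfrak M$ does not halt. A probe $u$ is *exposed* at $x$ if $(x,\emptyset)$ is not $\approx$-equivalent to any configuration $(y,S)$ with $u\in S$. We have two rules.

- **(E1)** The probe $mark$ is exposed at $x$ if $live(x)=0$. The probe $doubt$ is exposed at $x$ if $crit(x)\le1$.
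- **(E2)** Suppose that $u$ expects $\alpha$ and that a legal $\alpha$-move leads from $x$ to $x'$. If $mark$ and all $\alpha$-successors of $u$ are exposed at $x'$, then $u$ is exposed at $x$.

Rule (E1) follows from the observations $o_1$ and $o_3$. For (E2), consider the move $(x,\emptyset)\to_\alpha(x',\emptyset)$. Every $\alpha$-move from a configuration containing $u$ leads to one containing $mark$ or an $\alpha$-successor of $u$, so none of them matches it.

LEMMA 6. *The probe $mark$ is exposed at every marking.*

PROOF. We use induction on the number of live tokens. The base case is (E1). Suppose that $mark$ is exposed whenever there are at most $n$ live tokens, and let $live(x)=n+1$.

Make the $start$-move that sends one live token to $s$ and the others to $r$, reaching $x_0$. There $mark$ is exposed by induction and $doubt$ by (E1). By (E2), it suffices to show that $\ell_0$ is exposed at $x_0$. Suppose that it is not.

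By induction, $mark$ is exposed at all markings legally reachable from $x_0$. So, by (E2), whenever a probe is not exposed at such a marking and we make a legal move on a letter that it expects, one of its successors is not exposed. We use this to build an infinite sequence of markings with unexposed probes, starting from $(x_0,\ell_0)$.

Except at $pick$, there is only one expected letter and one legal move. At $pick(p,p',\ell)$ we distinguish three cases.

- The place $t$ cannot be empty. Otherwise $empty$ would be legal, and it has no successor.
- If $t$ holds one token, we play $id$. This empties $s$, so $doubt$ is exposed, and the sequence continues with $put$.
- If $t$ holds several tokens, we split them into two non-empty parts. After $left$ or $right$, the sequence returns to $pick$ with fewer tokens on $t$.

Thus every $pick$ phase ends, and its net effect is to move exactly one token from $p$ to $p'$. The sequence therefore executes infinitely many instructions of $\mathfrak M$. It does so correctly, except that $zero$ may discard a non-empty counter and that $halt$ restarts the machine.

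Each discard lowers the number of live tokens, so from some point on there is none. If $halt$ is never reached after that point, then $c_3$ grows without bound. If it is reached, then the sequence follows the true run of $\mathfrak M$ from its beginning, and again $c_3$ grows without bound. Both are impossible with at most $n$ live tokens. □

LEMMA 7. *If $(x,\emptyset)\approx(y,S)$, then $live(y)\le live(x)$.*

PROOF. We use induction on $live(x)$. If it is $0$, the observation $o_1$ gives $live(y)=0$.

Otherwise make a legal $start$-move to $(x',\emptyset)$ that sends exactly one token to $s$, and let $(y',S')$ match it. By Lemma 6, $mark\notin S'$, so the move from $y$ to $y'$ is legal. The observation $o_3$ is false at $(x',\emptyset)$, so $y'(s)\le1$. Hence
$$live(y)\le live(y')+1\le live(x')+1=live(x).\qquad\square$$

PROOF OF THEOREM 4. Take the instance given by Lemma 3. If $\mathfrak M$ halts, its evolution is finite by Lemma 5. Otherwise Lemma 7, applied in both directions, shows that the stages $n\ge1$ are pairwise non-bisimilar. □

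COROLLARY 4. *For instances with finite evolution, no computable function of the input size bounds the first stage that is bisimilar to an earlier one.*

PROOF. Such a bound would make the problem decidable. □

## 6. RELATED WORK

### 6.1 Iteration

Satisfiability with iterated modal announcements is undecidable [Miller and Moss, 2005]. Plan existence is undecidable in general [Bolander and Andersen, 2011]. It remains so without postconditions [Aucher and Bolander, 2013], even for preconditions of depth two [Charrier et al., 2016] or one [Achilleos, 2026]. In these results the modal preconditions are iterated. In Theorem 2, the only modal precondition is evaluated once.

For Boolean preconditions, commutation of updates is used in [Löwe et al., 2011]. Sadzik [2006] proved that epistemic formulas stabilize under iteration. Bounds of this kind place plan existence in EXPSPACE [Bolander et al., 2015] and in PSPACE [Charrier et al., 2016]. The one-step case of Lemma 2 is in essence their counting argument. Our additions are the treatment of whole paths, with the same cut-off, and the consequences for nested programs and for satisfiability.

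### 6.2 Common belief

The translation in Theorem 3 follows the reduction of DEL to PDL in [van Benthem et al., 2006]. The cut-off is what keeps it finite under iteration. Case 1 of Theorem 2 shows that our result does not extend to the relativized common knowledge of that paper.

Without common belief, plan existence is decidable for Boolean preconditions and postconditions [Yu et al., 2013; Aucher et al., 2014]. With common knowledge, temporal model checking under perfect recall is undecidable [van der Meyden and Shilov, 1999]. Case 2 of Theorem 2 is a counterpart of that result in which a single atom changes at most once. Burigana et al. [2023] obtain decidable planning with common knowledge in a different way, by imposing an interaction axiom on the agents' relations.

### 6.3 Finite evolution

Sadzik [2006] characterizes, by a pebble game, the event frames that give finite evolution for all Boolean preconditions. Theorem 4 concerns a given model and given preconditions, and we know of no earlier undecidability result for this problem.

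Its proof draws on three known ideas. Synchronous populations of identical automata are studied in [Bertrand et al., 2019]. Restarting a machine so that its errors eventually cease comes from lossy counter machines [Mayr, 2003]. Letting one side of a bisimulation answer by making the two sides equal is a form of defender's forcing [Jančar and Srba, 2008]. The forged moves, whose detection depends on the machine, are specific to our proof.

## 7. CONCLUDING REMARKS

With Boolean preconditions, DEL can have both iteration and common belief within the complexity bounds known without iteration. The reason is that each formula counts events only up to a fixed bound. Whether one bound works for all formulas is undecidable.

Theorem 1 holds for all models, and so in particular for S5. Our undecidability proofs use relations that are not equivalences, and we do not know whether finite evolution is decidable for S5 models and events. Theorem 4 also does not settle whether Sadzik's condition on frames is decidable.
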